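\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\MSE}{\operatorname{MSE}}

\begin{document}

\title{\textbf{Efficient Adaptive Randomly Reinforced Urns\\ and the Exact Second-Order Risk of Urn Designs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adaptive randomly reinforced urn (ARRU) stops reinforcing a color when its proportion exceeds a threshold estimated from the data. We determine how precisely the ARRU, or any other urn that only adds balls, can realize a target allocation. First, we prove a central limit theorem for the ARRU with thresholds updated after every draw. Its covariance exceeds twice the Cram\'er--Rao bound. Second, we show that a shift of the thresholds of order $n^{-1/3}$ makes the ARRU attain that bound, for any number of colors and any smooth interior target. Third, we find the next term. For every such urn with polynomially many balls, the Bayes mean squared error of the sample sizes exceeds the Cram\'er--Rao term infinitely often by a multiple of $n^{2/3}$, and the shifted ARRU attains this order. We identify the best constant as the value of a Gaussian control problem. For two colors it is a universal number times an explicit function of the model.
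\end{abstract}

\noindent{\bf Keywords}: generalized P\'olya urn, response-adaptive designs, central limit theorems, second-order efficiency, singular control.

\noindent{\bf MSC Subject Classification}: 60F05, 62L05, 93E20.

\section{Introduction}

Urns are a classical device for randomizing patients in a way that responds to the outcomes already observed (see~\cite{HR}). Their known weakness is the variability of the resulting sample sizes. This paper determines how much of that variability is unavoidable. We first recall the urn that motivates the question.

In a two-color randomly reinforced urn (see~\cite{MPS}), a drawn ball of color $k$ is returned with $D_{k,n}$ new balls of that color. If the means $m_1$ and $m_2$ of the reinforcements differ, the proportion $Z_{1,n}$ of the first color tends to $0$ or $1$. Aletti \textit{et al.}~\cite{AGP} added two fixed thresholds to obtain an interior limit. Ghiglietti \textit{et al.}~\cite{GVR} replaced them by estimates $\hat\rho^-_n\le\hat\rho^+_n$. The result is the adaptive randomly reinforced urn (ARRU), with replacement matrix
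\begin{equation}\label{eq:matrix}
\begin{bmatrix}
D_{1,n+1}\ind_{\{Z_{1,n}\le\hat\rho^+_n\}}&0\\
0&D_{2,n+1}\ind_{\{Z_{1,n}\ge\hat\rho^-_n\}}
\end{bmatrix}.
\end{equation}
Aletti, Ghiglietti and Vidyashankar~\cite{AGV} proved weak and strong consistency for this urn. For $m_1=m_2$ they also proved a central limit theorem on the event that the limit lies strictly between the thresholds. Less is known when the urn is held at a threshold, which is the purpose of the design. Fixed thresholds are treated in~\cite{GP}. The central limit theorem of~\cite{GVR} requires estimated thresholds to be frozen between exponentially spaced times, and it is centered at their random average.

The benchmark for such a theorem is the Cram\'er--Rao bound $\Sigma$ of Hu, Rosenberger and Zhang~\cite{HRZ}. A design that attains it is called efficient. Efficient biased coins for general targets were found by Hu, Zhang and He~\cite{HZH} for two treatments; see~\cite{YDK,Z26} and their references for several treatments. The efficient urns we know of, namely the drop-the-loser rule~\cite{Iv} and certain immigrated urns~\cite{ZHCC}, remove balls and have special targets. An immigrated urn with constant replacements and an estimated target has covariance $2\Sigma$~\cite{ZHCC}. To our knowledge, it has been open whether an urn that only adds balls can be efficient for a general target.

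We answer this question and the finer one that follows it. First, we prove the central limit theorem for the fully sequential ARRU, centered at the true target (Theorem~\ref{thm:clt}). Second, we construct an efficient ARRU (Theorem~\ref{thm:eff}). Third, we find the exact second-order risk of the whole class of urns that only add balls (Theorems~\ref{thm:exact} and~\ref{thm:mse}). If $N_n$ is the vector of sample sizes, $\rho$ the target, $\nu$ a smooth prior, and the urn may hold about $n^\beta$ balls at time $n$, then the best achievable behavior is
\[
\E|N_n-n\rho|^2\ \approx\ n\int\tr\Sigma\,d\nu\ +\ \Big(\int\kappa^{3/5}d\nu\Big)^{5/3}\Big(\frac n\beta\Big)^{2/3},
\]
where $\kappa>0$ is defined in~\eqref{eq:kappa}. The second term is a property of urns: for the biased coin of~\cite{HZH} the excess over the first term is $O(n^{1/2})$.

Three ideas are borrowed. Correcting a design according to the sign of the imbalance, and analyzing it from the last sign change, comes from~\cite{Ef,HZH}. The integration by parts behind Theorem~\ref{thm:mse} is that of the van Trees inequality~\cite{GL}. Reducing a tracking problem to a local control problem is familiar in finance~\cite{CRT}.

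Section~\ref{sec:model} gives the model and the results, and Section~\ref{sec:prelim} collects estimates for general designs. The results on the ARRU are proved in Section~\ref{sec:arru}, and those on the second-order risk in Section~\ref{sec:second}.

\section{Model, assumptions and main results}\label{sec:model}

There are $K\ge2$ treatments, or colors. The potential responses $\{\xi_{k,n};n\ge1\}$, $1\le k\le K$, form independent i.i.d.\ sequences with laws $\mu_k$. Let $\F_n$ be generated by the first $n$ allocations, the responses observed so far and an external random seed. A \emph{design} is an adapted sequence of probability vectors $Z_n$. Given $\F_n$, and independently of the potential responses, patient $n+1$ receives treatment $k$ with probability $Z_{k,n}$. The indicator of this event is $X_{k,n+1}$, and $N_n=\sum_{i\le n}X_i$.

An \emph{urn design} is a design with $Z_{k,n}=Y_{k,n}/Y_n$ and $Y_n=\sum_kY_{k,n}$, where the $Y_{k,0}$ are positive constants and each $Y_{k,n}$ is adapted and non-decreasing in $n$. Thus any non-negative replacement rule is allowed.

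Let $\psi$ be an $\mathbb R^d$-valued statistic such that $\psi(\xi_{k,1})$ has all moments, with mean $\theta_k$ and covariance $V_k$. For fixed initial guesses $\theta_{k,0}$ put
\[
\hat\theta_{k,n}=\frac{\theta_{k,0}+\sum_{i\le n}X_{k,i}\psi(\xi_{k,i})}{1+N_{k,n}},\qquad
S_{k,n}=\sum_{i\le n}X_{k,i}\big(\psi(\xi_{k,i})-\theta_k\big).
\]
A \emph{target} is a $C^2$ map $f:\mathbb R^{Kd}\to[\epsilon,1-\epsilon]^K$, $\epsilon>0$, with bounded first and second derivatives and $\sum_kf_k\equiv1$. Any $C^2$ interior allocation has this form after modification outside a compact set of parameters. Write $\rho=f(\theta)$ and $\hat\rho_n=f(\hat\theta_n)$, and let $\partial_kf$ be the Jacobian with respect to $\theta_k$ at $\theta=(\theta_1,\dots,\theta_K)$. Define
\[
\Phi_n=\sum_k\frac{\partial_kf\,S_{k,n}}{\rho_k},\qquad
\Sigma=\sum_k\frac{\partial_kf\,V_k\,\partial_kf^\top}{\rho_k},\qquad
\Gamma=\diag\rho-\rho\rho^\top+\Sigma .
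\]
For exponential families with natural statistic $\psi$, $\Sigma$ is the bound of~\cite{HRZ} and $\Phi_n$ is the linear term of an efficient estimator of $n\rho$. We measure the quality of a design by the remainder
\[
R_n=N_n-n\rho-\Phi_n .
\]

\subsection{Asymptotic distribution of the fully sequential ARRU}

Let $D_{k,n}=u(\xi_{k,n})\in[a,b]$, with $0<a\le b<\infty$, and $m_k=\E[D_{k,1}]$. Let $h$ have the properties of a target, except that only $\sum_kh_k\ge1$ is required. Fix $0\le\delta\le\epsilon/(2K)$ and $1/4<\gamma<1/2$, and put $\delta_n=\delta(n+1)^{-\gamma}$. The thresholds are
\begin{equation}\label{eq:thr}
T_{k,n}=\begin{cases}
h_k(\hat\theta_n)-\delta_n&\text{if }N_{k,n}>nh_k(\hat\theta_n),\\
h_k(\hat\theta_n)+(K-1)\delta_n&\text{otherwise.}
\end{cases}
\end{equation}
Color $k$ is \emph{active}, written $W_{k,n}=1$, if $Z_{k,n}\le T_{k,n}$ and $Z_{k,n}\le(2/\epsilon)\min_jZ_{j,n}$. Otherwise $W_{k,n}=0$. The ARRU evolves by
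\[
Y_{k,n+1}=Y_{k,n}+X_{k,n+1}D_{k,n+1}W_{k,n}.
\]
The second condition for activity only keeps colors from vanishing, and for $K=2$ it follows from the first. Hence $K=2$, $\delta=0$ is exactly the urn~\eqref{eq:matrix}, with $\hat\rho_n^+=h_1(\hat\theta_n)$ and $\hat\rho_n^-=1-h_2(\hat\theta_n)$. We consider two cases.
\begin{itemize}
\item[(A)] $\sum_kh_k\equiv1$, with any $K$ and any means. The target is $f=h$.
\item[(B)] $K=2$ and $m_1\ne m_2$. The target is $f=(h_1,1-h_1)$ if $m_1>m_2$, and $f=(1-h_2,h_2)$ if $m_1<m_2$.
\end{itemize}
We write $\Xi_n=O_*(s_n)$ if $\sup_n\|\Xi_n\|_p/s_n<\infty$ for every $p<\infty$.

\begin{thm}\label{thm:clt}
Assume (A) or (B), and $\delta=0$. Then $Z_n-\hat\rho_n=O_*(n^{-1})$ and
\[
\sqrt n\Big(\frac{N_n}n-\rho\Big)\ \stackrel d\to\ \mathcal N\big(0,\ \diag\rho-\rho\rho^\top+2\Sigma\big).
\]
\end{thm}

This is the covariance of the design that allocates with probabilities $\hat\rho_n$ (see~\cite{HZ,MPG}). In particular the original ARRU is never efficient in these cases.

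\subsection{An efficient ARRU}

\begin{thm}\label{thm:eff}
Assume (A) or (B), and $\delta>0$. Then $Z_n-\hat\rho_n=O_*(n^{-\gamma})$, both $N_n-n\hat\rho_n$ and $R_n$ are $O_*(n^{\max\{\gamma,1-2\gamma\}})$, and
\[
\sqrt n\Big(\frac{N_n}n-\rho\Big)\ \stackrel d\to\ \mathcal N(0,\Sigma).
\]
In particular, $\gamma=1/3$ gives $R_n=O_*(n^{1/3})$.
\end{thm}

The urn needs about $n\delta_n$ draws to carry out a shift of size $\delta_n$, and this delay produces an imbalance $n\delta_n^2$. The shift then holds the random fluctuations at size $1/\delta_n$. These are the two exponents in the theorem.

\subsection{Exact second-order risk of urn designs}

We now fix a target $f$ and optimize over all urns. Let the laws $\mu_k$ be indexed by $\theta$ in a compact set, on which each moment of $\psi(\xi_{k,1})$ is bounded and $V_k$ is continuous. The parameter is drawn from a law $\nu$ on this set, and $\E$ includes this draw. A point mass is allowed. Designs do not observe $\theta$. For $\beta>0$ let $\U_\beta$ be the class of urn designs with
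\[
\limsup_n\frac{\E[\log Y_n]}{\log n}\le\beta .
\]
Every urn design with bounded replacements belongs to $\U_1$.

The answer involves a control problem. On $H=\{w\in\mathbb R^K:\sum_kw_k=0\}$ define
\[
\lambda(w)=\max_k(-w_k/\rho_k).
\]
To first order, this is the increase of $\log Y_n$ needed to move the composition from $\rho$ to $\rho+w$. The function $\lambda$ is convex and positively homogeneous, and $\max_k|w_k|\le\lambda(w)\le|w|/\epsilon$.

Fix $\theta$ and let $g_1,g_2,\dots$ be i.i.d.\ $\mathcal N(0,\Gamma)$. A \emph{policy} of length $r\ge1$ consists of square integrable $H$-valued variables $v_l=\varphi_l(g_1,\dots,g_l)$, $1\le l<r$. It determines
\[
x_1=g_1,\qquad x_{l+1}=x_l+v_l+g_{l+1},\qquad v_r=-x_r,\qquad v_0=v_{r+1}=0 .
\]
So we steer a random walk through its drift and cancel its position every $r$ steps. Put
\begin{equation}\label{eq:kappa}
A=\frac1r\sum_{l=1}^r\E|x_l|^2,\quad B=\frac1r\sum_{l=1}^{r+1}\E\lambda(v_l-v_{l-1}),\quad
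\kappa(\theta)=\inf AB^{2/3},
\end{equation}
where the infimum is over all policies of all lengths. Let $\kappa_*$ be the same infimum for $H=\mathbb R$, $g_l\sim\mathcal N(0,1)$ and $\lambda(w)=|w|$.

\begin{thm}\label{thm:exact}
For every $\beta>0$,
\begin{equation}\label{eq:exact}
\inf_{\U_\beta}\ \limsup_n\ n^{-2/3}\,\E|R_n|^2\ =\ \beta^{-2/3}\Big(\int\kappa^{3/5}d\nu\Big)^{5/3}.
\end{equation}
The function $\kappa$ is bounded and $\kappa\ge\Gamma_{11}^{4/3}/9>0$. For $K=2$,
\[
\kappa=2^{1/3}\kappa_*\frac{(\rho_1\rho_2+\Sigma_{11})^{4/3}}{(\rho_1\rho_2)^{2/3}},\qquad \frac19\le\kappa_*\le\Big(\frac8\pi\Big)^{1/3}.
\]
\end{thm}

For example, if $f\equiv(1/2,1/2)$, the infimum of $\limsup_n n^{-2/3}\E(N_{1,n}-n/2)^2$ over $\U_1$ is $\kappa_*/4$. We do not have a closed form for $\kappa_*$. The last result turns~\eqref{eq:exact} into a statement on $\MSE_n=\E|N_n-n\rho|^2$.

\begin{thm}\label{thm:mse}
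Let each $\mu_k$ belong to a regular minimal exponential family with natural statistic $\psi$ and mean parameter $\theta_k$. Let $\nu$ have a $C^1$ density with finite Fisher information and compact support in the open parameter space. Put $\sigma^2=\int\tr\Sigma\,d\nu$. For every design,
\begin{equation}\label{eq:identity}
\MSE_n=n\sigma^2+\E|R_n|^2+O\big(n^{1/2}+\|R_n\|_2\big).
\end{equation}
Consequently,
\[
\inf_{\U_\beta}\ \limsup_n\ \frac{\MSE_n-n\sigma^2}{n^{2/3}}\ =\ \beta^{-2/3}\Big(\int\kappa^{3/5}d\nu\Big)^{5/3},
\]
and the ARRU in case (A) with $\delta>0$ and $\gamma=1/3$ has $\MSE_n=n\sigma^2+O(n^{2/3})$.
\end{thm}

The ARRU thus attains the optimal order. The constant is approached by a different urn, built in Proposition~\ref{prop:upper}.

\section{Preliminary estimates}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change. Events indexed by $n$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(n^{-q})$ for every $q$. We use three immediate facts.
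\begin{itemize}
\item If $\Xi_n=O_*(s_n)$, then $|\Xi_n|\le n^\eta s_n$ w.o.p.\ for every $\eta>0$.
\item Events that hold w.o.p.\ at time $i$ hold w.o.p.\ simultaneously for $n^{1/3}\le i\le n$.
\item The exceptional events do not affect polynomial $O_*$ bounds for polynomially bounded variables.
\end{itemize}
When $\theta$ is random we adjoin it to $\F_0$ in the proofs. The constants below are uniform over the compact parameter set.

We begin with a bound for a martingale with a restoring drift.

\begin{lem}\label{lem:max}
Let $(M_j)_{j\le n}$ be a martingale whose increments are bounded in $L^{4p}$ by $s$, where $p\ge1$. For $0<\mu\le1$,
\[
\Big\|\max_{j\le n}\big(|M_n-M_j|-\mu(n-j)\big)\Big\|_p\le C(p,s)/\mu .
\]
\end{lem}

\begin{proof}
Let $Q(t)=\max_{n-t\le j\le n}|M_n-M_j|$. The inequalities of Doob and Burkholder give $\|Q(t)\|_{4p}\le C\sqrt t$. Put $t_l=2^l\mu^{-2}$. Since $x-y\le x^4/y^3$ for $x\ge0$ and $y>0$, the maximum lies between $0$ and $Q(t_0)+\sum_{l\ge1}Q(t_l)^4/(\mu t_{l-1})^3$. The $L^p$ norm of this sum is at most $C\mu^{-1}\sum_{l\ge0}2^{-l}$.
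\end{proof}

The next lemma describes the estimated target. Write
\[
G_n=Z_n-\hat\rho_n,\qquad U_n=N_n-n\hat\rho_n .
\]
Both vectors lie in $H$.

\begin{lem}\label{lem:est}
Consider a design with $Z_{k,n}\ge z>0$ for all $k$ and $n$.
\begin{itemize}
\item[(a)] $\hat\theta_n-\theta$ and $\hat\rho_n-\rho$ are $O_*(n^{-1/2})$.
\item[(b)] $\hat\rho_{n+1}-\hat\rho_n$ is $O_*(n^{-1})$, and its conditional mean given $\F_n$ is $O_*(n^{-3/2})$.
\item[(c)] $U_{n+1}-U_n=G_n+\zeta_{n+1}+e_n$, where $\zeta_n=O_*(1)$ are martingale differences and $e_n=O_*(n^{-1/2})$.
\item[(d)] If $N_n-n\rho=O_*(n^{1/2})$, then $n(\hat\rho_n-\rho)=\Phi_n+O_*(1)$, that is, $R_n=U_n+O_*(1)$.
\end{itemize}
\end{lem}

\begin{proof}
By Azuma's inequality $N_{k,n}\ge zn/2$ w.o.p., so $n/(1+N_{k,n})=O_*(1)$. Burkholder's inequality gives $S_{k,n}=O_*(n^{1/2})$. Part (a) follows from
\begin{equation}\label{eq:theta}
\hat\theta_{k,n}-\theta_k=\frac{S_{k,n}+\theta_{k,0}-\theta_k}{1+N_{k,n}} .
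\end{equation}
The increment of $\hat\theta_{k,n}$ is $X_{k,n+1}(\psi(\xi_{k,n+1})-\hat\theta_{k,n})/(2+N_{k,n})=O_*(n^{-1})$. Its conditional mean is $Z_{k,n}(\theta_k-\hat\theta_{k,n})/(2+N_{k,n})=O_*(n^{-3/2})$. Taylor's formula gives (b). Part (c) follows from (b) and
\[
U_{n+1}-U_n=G_n+(X_{n+1}-Z_n)-(n+1)(\hat\rho_{n+1}-\hat\rho_n).
\]
In (d) we have $n/(1+N_{k,n})=1/\rho_k+O_*(n^{-1/2})$. Insert this in~\eqref{eq:theta} and expand $f$ at $\theta$.
\end{proof}

Finally, for any design the remainder is a controlled random walk:
\begin{equation}\label{eq:R}
R_{n+1}-R_n=Z_n-\rho+\eta_{n+1},\qquad \eta_{n+1}=(X_{n+1}-Z_n)-(\Phi_{n+1}-\Phi_n).
\end{equation}
The two parts of $\eta_{n+1}$ are martingale differences with bounded conditional moments. They are conditionally uncorrelated, because $\E[\Phi_{n+1}-\Phi_n\,|\,\F_n,X_{n+1}]=0$. Their conditional covariances are $\diag\rho-\rho\rho^\top$ and $\Sigma$, up to errors $O(|Z_n-\rho|)$.

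\begin{lem}\label{lem:block}
Let $t$ and $L\to\infty$ vary so that $L^{-1}\sum_{i=t}^{t+L-1}\E|Z_i-\rho|\to0$, and put $g=L^{-1/2}\sum_{i=t+1}^{t+L}\eta_i$. Then $\E[e^{\mathrm i s\cdot g}|\F_t]-e^{-s^\top\Gamma s/2}\to0$ in $L^1$ for each $s\in\mathbb R^K$.
\end{lem}

\begin{proof}
By Taylor's formula, $\E[e^{\mathrm i s\cdot\eta_{i+1}/\sqrt L}|\F_i]$ differs from $e^{-s^\top\Gamma s/(2L)}$ by at most $C(|Z_i-\rho|/L+L^{-3/2})$. Replace the $L$ factors one at a time, starting from the last.
\end{proof}

\section{Proofs of the limit theorems for the ARRU}\label{sec:arru}

The argument has two levels. The thresholds push $Z_n$ toward $\hat\rho_n$, and the shift in~\eqref{eq:thr} pushes $N_n$ toward $n\hat\rho_n$. At each level it is enough to bound every coordinate from above, because the coordinates sum to zero. Throughout this section (A) or (B) holds. In case (A) no constant depends on the means $m_k$.

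\subsection{Tracking of the thresholds}

Define
\[
\mathcal D_{k,n}=\{G_{k,n}>K\delta_n\}\ \cup\ \{G_{k,n}>-\delta_n,\ U_{k,n}>0\}.
\]

\begin{lem}\label{lem:drift}
There is $z>0$ such that $Z_{k,n}\ge z$ for all $k,n$, and $Y_n\ge azn/2$ w.o.p. There are constants $0<c_0\le1$ and $C$ such that, on $\mathcal D_{k,n}$ and for $n\ge1$,
\[
\E[Z_{k,n+1}-Z_{k,n}|\F_n]\le-c_0/n+C/Y_n^2 .
\]
\end{lem}

\begin{proof}
Looking at the last reinforcement of color $k$ gives
\[
Y_{k,n}\le\max\{Y_{k,0},\,(2/\epsilon)Y_{j,n}+b\}\quad\text{for every }j.
\]
So the ratios $Y_{k,n}/Y_{j,n}$ are bounded, which yields $z$.

At least one color has $N_{k,n}\le nh_k(\hat\theta_n)$, so $\sum_kT_{k,n}\ge1$. Also $T_{k,n}\in[\epsilon/2,1-\epsilon/2]$. Hence a color minimizing $Z_{k,n}/T_{k,n}$ is active. Each draw therefore adds at least $a$ balls with conditional probability at least $z$, and Azuma's inequality gives the lower bound for $Y_n$.

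Suppose $f_k=h_k$. On $\mathcal D_{k,n}$ we have $Z_{k,n}>T_{k,n}$, so $k$ is inactive and another color is active. The drift is then at most $-z^2a/(Y_n+b)$, and $Y_n\le Y_0+bn$.

By symmetry, the only remaining case is (B) with $m_1>m_2$ and $k=2$. Here $G_{2,n}=-G_{1,n}$ and $U_{2,n}=-U_{1,n}$, so $Z_{1,n}<T_{1,n}$ on $\mathcal D_{2,n}$. Thus color 1 is active, and
\[
\E[Z_{1,n+1}-Z_{1,n}|\F_n]\ge Z_{1,n}Z_{2,n}\Big(\frac{m_1}{Y_n+b}-\frac{m_2}{Y_n}\Big)\ge\frac{z^2(m_1-m_2)}{Y_n+b}-\frac{b^2}{Y_n^2}.\qedhere
\]
\end{proof}

In particular Lemma~\ref{lem:est} applies to the ARRU.

\begin{lem}\label{lem:track}
There are constants $C_0,C_1$ with the following properties.
\begin{itemize}
\item[(a)] $|G_n|\le C_0\delta_n+O_*(n^{-1})$.
\item[(b)] Let $\delta>0$. W.o.p., if $U_{k,i}>0$ for all $i\in[n-C_1n\delta_n,n]$, then $G_{k,n}\le-\delta_n/2$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $k$ and let $j_0=\lceil e^{-5/c_0}n\rceil$. Write $G_{k,i+1}-G_{k,i}=d_i+M_{i+1}-M_i$, where $d_i$ is the conditional mean. Since $|Z_{k,i+1}-Z_{k,i}|\le b/Y_i$, the increments of $M$ are $O_*(1/i)$. Lemma~\ref{lem:max}, applied to $nM$, gives
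\[
\Xi:=\max_{j_0\le j\le n}\Big(|M_n-M_j|-\frac{c_0}{4n}(n-j)\Big)=O_*(n^{-1}).
\]
By Lemmas~\ref{lem:est}(b) and~\ref{lem:drift}, the following holds w.o.p.\ for all $i\in[j_0,n]$: $d_i\le C/n$, and $d_i\le-c_0/(2i)$ on $\mathcal D_{k,i}$. We work on this event. We have $\sum_{i=j}^{n-1}1/i\ge\log(n/j)\ge(n-j)/n$. Hence, whenever $j\in[j_0,n]$ and $\mathcal D_{k,i}$ occurs for all $j<i\le n$,
\begin{equation}\label{eq:path}
G_{k,n}\le G_{k,j}-\frac{c_0}4\log\frac nj+\Xi+\frac Cn .
\end{equation}

For (a), let $j$ be the last time in $[j_0,n]$ with $G_{k,j}\le K\delta_j$. If there is none, take $j=j_0$; then $G_{k,j}\le1\le(c_0/4)\log(n/j)$ for large $n$. In both cases~\eqref{eq:path} gives $G_{k,n}\le K\delta_{j_0}+\Xi+C/n$. Since $G_n\in H$, part (a) follows.

For (b), take $C_1=4(3C_0+1)/c_0$ and $j_1=\lceil n-C_1n\delta_n\rceil$. By (a), $G_{k,j_1}\le3C_0\delta_n$ w.o.p. Let $j$ be the last time in $[j_1,n]$ with $G_{k,j}\le-\delta_j$, or $j=j_1$ if there is none. Then~\eqref{eq:path} applies, and $\log(n/j_1)\ge C_1\delta_n-1/n$. In both cases $G_{k,n}\le-\delta_n+\Xi+C/n$, which is at most $-\delta_n/2$ w.o.p.
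\end{proof}

\subsection{Proofs of the central limit theorems}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Lemma~\ref{lem:track}(a) gives $G_n=O_*(n^{-1})$, and so
\[
N_n-n\rho=\sum_{i=1}^n(X_i-Z_{i-1})+\sum_{i=1}^{n-1}(\hat\rho_i-\rho)+O_*(\log n).
\]
This is $O_*(n^{1/2})$. Lemma~\ref{lem:est}(d) therefore lets us replace $\hat\rho_i-\rho$ by $\Phi_i/i$. Exchanging the order of summation,
\[
N_n-n\rho=\sum_{i=1}^n\Big[X_i-Z_{i-1}+\log\frac ni\,(\Phi_i-\Phi_{i-1})\Big]+O_*(\log n).
\]
Now $Z_i\to\rho$ in $L^1$ and $n^{-1}\sum_{i\le n}\log^2(n/i)\to2$. By the remarks after~\eqref{eq:R}, the conditional covariance of the sum, divided by $n$, tends in probability to $\diag\rho-\rho\rho^\top+2\Sigma$. The fourth moments of the terms add up to $O(n)$. The martingale central limit theorem~\cite[Corollary 3.1]{HH} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
The bound on $G_n$ is Lemma~\ref{lem:track}(a). Fix $k$ and put $j_0=\lceil n^{1/3}\rceil$. Since $\gamma<1/2$, w.o.p.\ we have, for all $i\in[j_0,n]$, the bounds $G_{k,i}\le2C_0\delta_i$ and $|e_{k,i}|\le\delta_i/4$, and the implication in Lemma~\ref{lem:track}(b) at time $i$. We work on this event.

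Let $j$ be the last time in $[j_0,n]$ with $U_{k,j}\le0$, or $j=j_0$ if there is none. Then $U_{k,j}\le j_0$. If $i\le n$ and $i-C_1i\delta_i>j$, then
\[
G_{k,i}+e_{k,i}\le-\delta_i/4\le-\delta_n/4 .
\]
The other indices $i\ge j$ satisfy $i\le2j$ for large $n$. So there are at most $1+2C_1j\delta_j$ of them, and each has $G_{k,i}+e_{k,i}\le C\delta_j$. Summing Lemma~\ref{lem:est}(c) from $j$ to $n$ gives
\[
U_{k,n}\le j_0+Cn^{1-2\gamma}+\max_{j'\le n}\Big(\sum_{i=j'+1}^n\zeta_{k,i}-\frac{\delta_n}4(n-j')\Big).
\]
By Lemma~\ref{lem:max} the maximum is $O_*(n^\gamma)$. Since $U_n\in H$ and $1/3\le\max\{\gamma,1-2\gamma\}<1/2$, we obtain the bound on $U_n$, and also $N_n-n\rho=O_*(n^{1/2})$. Lemma~\ref{lem:est}(d) transfers the bound to $R_n$. Finally $n^{-1/2}\Phi_n\stackrel d\to\mathcal N(0,\Sigma)$ by the martingale central limit theorem, because $Z_n\to\rho$ in $L^1$.
\end{proof}

\begin{rem}
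The biased coin of~\cite{HZH} has $Z_{k,n}\ge\alpha\hat\rho_{k,n}$, with equality when $U_{k,n}>0$, where $0<\alpha<1$. So its drift $G_{k,n}$ is at most $-(1-\alpha)\epsilon$ when $U_{k,n}>0$. The last proof, with a constant drift in Lemma~\ref{lem:max}, gives $R_n=O_*(1)$. By~\eqref{eq:identity}, that design has $\MSE_n=n\sigma^2+O(n^{1/2})$.
\end{rem}

\section{Proofs of the second-order results}\label{sec:second}

The proof of Theorem~\ref{thm:exact} passes from urns to policies and back. We start with the elementary properties of $\kappa$.

The quantities $A$ and $B$ are continuous under $L^2$ perturbations of $v_1,\dots,v_{r-1}$. So the infimum in~\eqref{eq:kappa} may be restricted to bounded continuous $\varphi_l$. For these, $A$ and $B$ are continuous in $\theta$. Hence $\kappa$ is upper semicontinuous, and in particular measurable.

\begin{lem}\label{lem:kappa}
The bounds on $\kappa$ and $\kappa_*$, and the formula for $K=2$, in Theorem~\ref{thm:exact} hold.
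\end{lem}

\begin{proof}
The policy with $r=1$ shows that $\kappa$ is bounded and that $\kappa_*\le(8/\pi)^{1/3}$.

For the lower bound, repeat a policy periodically with fresh noise. Choose an independent uniform index $I\in\{1,\dots,r\}$. For every $i\ge1$ we have $\E|x_{I+i}|^2=A$ and, by subadditivity, $\E\lambda(v_{I+i}-v_{I+i-1})\le B$. Also
\[
x_{I+L}=x_I+Lv_I+\sum_{i=0}^{L-1}(v_{I+i}-v_I)+\sum_{i=1}^Lg_{I+i}.
\]
Multiply the first coordinate by the sign of the first coordinate of the last sum. This sign is centered and independent of $(x_I,v_I)$. With $s^2=\Gamma_{11}$, taking expectations gives
\[
\sqrt A\ge s\sqrt{2L/\pi}-BL(L-1)/2 .
\]
Take $L=\lceil y\rceil$ with $y=(s/B)^{2/3}/3$, so that $L(L-1)/2\le y^2$. Then
\[
\sqrt A\,B^{1/3}\ge s^{4/3}\big(\sqrt{2/(3\pi)}-1/9\big)\ge s^{4/3}/3 .
\]
The same argument gives $\kappa_*\ge1/9$.

If $K=2$, then $|x|^2$ is twice the square of the first coordinate. Since $v_0=v_{r+1}$, the upward and downward variations of the first coordinate of $v$ are equal. So $\sum_l\lambda(v_l-v_{l-1})$ is its total variation divided by $2\rho_1\rho_2$. Scaling by $s$ gives $\kappa=2\kappa_*s^{8/3}(2\rho_1\rho_2)^{-2/3}$.
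\end{proof}

A \emph{$\nu$-policy} is a policy whose functions $\varphi_l(\theta,g_1,\dots,g_l)$ may also depend on $\theta\sim\nu$. Its costs $A$ and $B$ are averaged over $\nu$. For a design put
\[
\Lambda=\limsup_nn^{-2/3}\E|R_n|^2 .
\]

\subsection{From urns to policies}

\begin{prop}\label{prop:lower}
Suppose a design in $\U_\beta$ has $\Lambda<\infty$. For every $\tau>0$ and $r\ge4$ there is a $\nu$-policy of length $r$ with
\[
A\le\Lambda/\tau+C,\qquad B\le\beta\tau^{3/2}+C\big(1+\sqrt{\Lambda/\tau}\big)/r .
\]
The constant $C$ depends only on $\epsilon$ and $\sup_\theta\tr\Gamma$.
\end{prop}

\begin{proof}
Balls are never removed, so $Z_{k,j}\ge Z_{k,i}Y_i/Y_j$ for $i\le j$. Hence
\begin{equation}\label{eq:cost}
Z_{k,i}-Z_{k,j}\le Z_{k,i}\log(Y_j/Y_i),\qquad |Z_j-Z_i|\le2\log(Y_j/Y_i).
\end{equation}

\emph{Choice of windows.} For an integer $t$ let $L=\lceil\tau t^{2/3}\rceil$, $t_l=t+lL$ and $\omega=\log(Y_{t_r}/Y_t)$. Along some sequence $t\to\infty$,
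\begin{equation}\label{eq:window}
\E\omega\le(\beta+o(1))\,rL/t .
\end{equation}
Otherwise there would be $\beta'>\beta$ with $\E\omega\ge\beta'\log(t_r/t)$ for all large $t$. Summing over consecutive windows would contradict the definition of $\U_\beta$.

\emph{Passage to the limit.} Along this sequence put
\[
y_l=\frac{R_{t_l}}{\sqrt L},\qquad
\bar v_l=\frac1{\sqrt L}\sum_{i=t_{l-1}}^{t_l-1}(Z_i-\rho),\qquad
g_l=\frac1{\sqrt L}\sum_{i=t_{l-1}+1}^{t_l}\eta_i .
\]
By~\eqref{eq:R}, $y_l=y_{l-1}+\bar v_l+g_l$. The $y_l$ and $g_l$ are bounded in $L^2$, and so are the $\bar v_l$. Thus the average of $Z_i-\rho$ over $[t,t_1)$ tends to zero in $L^2$. By~\eqref{eq:cost} and~\eqref{eq:window},
\[
\max_{t\le i\le t_r}|Z_i-\rho|\to0\quad\text{in }L^1.
\]
Applying~\eqref{eq:cost} to the pairs $(i,i+L)$ and summing, we get
\begin{equation}\label{eq:tv}
\sum_{l=1}^{r-1}\lambda(\bar v_{l+1}-\bar v_l)\le\sqrt L\,\omega\ \max_{k,\ t\le i\le t_r}\frac{Z_{k,i}}{\rho_k}.
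\end{equation}
The last factor tends to $1$ in probability.

Pass to a subsequence along which $\theta$ and all the $y_l,\bar v_l,g_l$ converge jointly in law, and keep these names for the limits. By Lemma~\ref{lem:block}, the limit $g_{l+1}$ has law $\mathcal N(0,\Gamma(\theta))$ given $\theta,y_0$ and $(\bar v_i,g_i)_{i\le l}$. Fatou's lemma, \eqref{eq:window} and~\eqref{eq:tv} give
\[
\E|y_l|^2\le\Lambda/\tau,\qquad \sum_{l=1}^{r-1}\E\lambda(\bar v_{l+1}-\bar v_l)\le\beta r\tau^{3/2}.
\]

\emph{The policy.} Let $\mathcal G=\sigma(\theta,g_1,\dots,g_r)$. Define
\[
v_1=\E[y_0+\bar v_1|\mathcal G],\qquad v_l=\E[\bar v_l|\mathcal G]\quad(2\le l<r).
\]
By the conditional law just found, $v_l$ depends only on $\theta,g_1,\dots,g_l$. So this is a $\nu$-policy. By induction $x_{l+1}=\E[y_l|\mathcal G]+g_{l+1}$ for $1\le l<r$, and the two terms are orthogonal. Hence $A\le\Lambda/\tau+\E\tr\Gamma$.

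By Jensen's inequality, the terms $3\le l\le r-1$ in $rB$ add up to at most $\beta r\tau^{3/2}$. Each of the four other terms is at most $C(1+\sqrt{\Lambda/\tau})$, because every $\|v_l\|_2$ obeys such a bound.
\end{proof}

\subsection{From policies to urns}

\begin{prop}\label{prop:upper}
For every $\nu$-policy, the infimum of $\Lambda$ over $\U_\beta$ is at most $A(B/\beta)^{2/3}$.
\end{prop}

\begin{proof}
By approximation we may assume that the $\varphi_l$ are bounded and continuous in $(\theta,g)$, with $\theta\in\mathbb R^{Kd}$. Note that $B>0$, because $v_r\neq0$ a.s.

\emph{The design.} Put $\tau=(B/\beta)^{2/3}$, $t_0=1$, $L_j=\lceil\tau t_j^{2/3}\rceil$ and $t_{j+1}=t_j+L_j$. Start from $Y_{k,0}=\hat\rho_{k,0}$ and add balls only at the times $t_j$. At time $t_j$, add the fewest balls that make $Z_{t_j}=\hat\rho_{t_j}+w_j$, where $w_j\in H$ is chosen below with $|w_j|\le\epsilon/2$. Then
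\begin{equation}\label{eq:add}
\log(Y_{t_j}/Y_{t_{j-1}})=\max_k\log(Z_{k,t_{j-1}}/Z_{k,t_j}).
\end{equation}
Define the observed noise by
\[
\hat g_{j+1}=L_j^{-1/2}(U_{t_{j+1}}-U_{t_j}-L_jw_j).
\]
Draw an independent uniform phase $\upsilon\in\{1,\dots,r\}$, and let $l(j)\in\{1,\dots,r\}$ be congruent to $j+\upsilon$ modulo $r$. Put $w_j=0$ for $j<r$. For $j\ge r$, let $w_j$ be the radial projection onto the ball of radius $\epsilon/2$ of
\[
\begin{cases}
L_j^{-1/2}\varphi_l(\hat\theta_{t_j},\hat g_{j-l+1},\dots,\hat g_j)&\text{if }l(j)=l<r,\\
-U_{t_j}/L_j&\text{if }l(j)=r.
\end{cases}
\]
Indices with $l(j)=r$ are called resets. This design uses only the data. Until further notice we condition on $\upsilon$.

\emph{Stability.} Since $Z_{k,n}\ge\epsilon/2$, Lemma~\ref{lem:est} applies. For $t_j\le i<t_{j+1}$ we have $G_i=w_j+O_*(t_j^{-1/2})$, and $L_jt_j^{-1/2}=o(L_j^{1/2})$. So
\begin{equation}\label{eq:cell}
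U_n-U_{t_j}=(n-t_j)w_j+O_*(L_j^{1/2})\qquad(t_j\le n\le t_{j+1}).
\end{equation}
In particular $\hat g_j=O_*(1)$. At a reset $j$ this gives
\[
|U_{t_{j+r}}|\le(|U_{t_j}|-\epsilon L_j/2)^++\chi_j,\qquad \chi_j=O_*(L_j^{1/2}).
\]
Fix a large reset $J$. W.o.p., $\chi_j\le\epsilon L_j/2$ for all resets $j\le J$ with $t_j\ge t_J^{1/2}$. For these $j$ we then have $|U_{t_{j+r}}|\le\max\{|U_{t_j}|,\epsilon L_j/2\}$. At the first of them, $|U_{t_j}|\le2t_j\le Ct_J^{1/2}\le\epsilon L_J/2$. Hence $|U_{t_J}|\le\epsilon L_J/2$ w.o.p.

So w.o.p.\ the projection has no effect at index $J$, and $|U_{t_{J+r}}|\le\chi_J$. With~\eqref{eq:cell}, this yields $U_n=O_*(n^{1/3})$ and $w_j=O_*(L_j^{-1/2})$. By Lemma~\ref{lem:est}(d), $R_n=U_n+O_*(1)$.

\emph{Convergence.} By~\eqref{eq:R}, for $t_j\le n\le t_{j+1}$,
\begin{equation}\label{eq:Rcell}
R_n=R_{t_j}+(n-t_j)w_j+\sum_{i=t_j+1}^n\eta_i+O_*(t_j^{1/6}).
\end{equation}
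Thus $\hat g_{j+1}$ differs from the normalized sum of the $\eta_i$ over $(t_j,t_{j+1}]$ by $O_*(t_j^{-1/6})$. By Lemma~\ref{lem:block}, any fixed number of consecutive $\hat g_j$ converge in law, jointly with $\theta$, to conditionally i.i.d.\ $\mathcal N(0,\Gamma)$ variables.

Moreover $\hat\theta_{t_j}\to\theta$ in probability and $L_{j+1}/L_j\to1$. After an unprojected reset $j$ we have $U_{t_{j+1}}=L_j^{1/2}\hat g_{j+1}$. Therefore, along the indices with $l(j)=l$,
\[
\big(\theta,\ L_j^{-1/2}R_{t_j},\ L_j^{1/2}w_j,\ L_j^{1/2}w_{j-1}\big)\ \stackrel d\to\ (\theta,x_l,v_l,v_{l-1}).
\]
For $l=1$ the last entry is instead the variable $v_r$ of a preceding run of the policy. All moments of these vectors are bounded, so the expectations below converge.

\emph{Risk.} Let $n=t_j+sL_j$ with $0\le s\le1$, and $l(j)=l$. By~\eqref{eq:Rcell}, orthogonality and convexity, uniformly in $s$,
\begin{align*}
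L_j^{-1}\E[|R_n|^2\,|\,\upsilon]&=\E|x_l+sv_l|^2+s\,\E\tr\Gamma+o(1)\\
&\le(1-s)\E|x_l|^2+s\,\E|x_{l+1}|^2+o(1).
\end{align*}
Here $x_{r+1}=g_{r+1}$ has the law of $x_1$. Averaging over $\upsilon$ makes $l$ uniform. We obtain $\Lambda\le\tau A$.

\emph{Number of balls.} Expanding~\eqref{eq:add} at $\rho$ gives
\[
\log(Y_{t_j}/Y_{t_{j-1}})=\lambda(w_j-w_{j-1})+O_*(t_j^{-1/2}).
\]
Average over $\upsilon$, using $\lambda(v_1-v_r)\le\lambda(v_1)+\lambda(-v_r)$ when $l=1$. The expectation is at most
\[
(B+o(1))L_j^{-1/2}=(\beta+o(1))\log(t_{j+1}/t_j).
\]
Summing over $j$ shows that the design belongs to $\U_\beta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:mse}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\kappa_\nu$ be the infimum of $AB^{2/3}$ over $\nu$-policies. Let $r\to\infty$ and then $\tau\to0$ in Proposition~\ref{prop:lower}. This gives $\kappa_\nu\le\Lambda\beta^{2/3}$ for every design in $\U_\beta$. With Proposition~\ref{prop:upper}, the left side of~\eqref{eq:exact} equals $\kappa_\nu\beta^{-2/3}$. It remains to show that $\kappa_\nu=I^{5/3}$, where $I=\int\kappa^{3/5}d\nu$.

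Let $A_\theta$ and $B_\theta$ be the costs of a $\nu$-policy given $\theta$. H\"older's inequality gives
\[
I\le\int A_\theta^{3/5}B_\theta^{2/5}d\nu\le A^{3/5}B^{2/5}.
\]
So $\kappa_\nu\ge I^{5/3}$.

Conversely, fix $\eta,\tau>0$ and $r\ge4$. For each $\theta$, apply Proposition~\ref{prop:upper} to the point mass at $\theta$ with $\beta=\kappa(\theta)^{3/5}$. It yields a design with $\Lambda\le\kappa(\theta)^{3/5}+\eta$. Proposition~\ref{prop:lower} then yields a policy of length $r$ with
\[
A_\theta<\frac{\kappa(\theta)^{3/5}+2\eta}\tau+C,\qquad
B_\theta<\big(\kappa(\theta)^{3/5}+\eta\big)\tau^{3/2}+\frac{C'}r .
\]
Since $\kappa$ is bounded, $C'$ depends on neither $\theta$ nor $r$.

The inequalities are strict. So the policy can be taken from a fixed countable family of continuous compactly supported functions that is dense in each of the Gaussian $L^2$ spaces. Choosing the first member that works makes it measurable in $\theta$. The resulting $v_l$ are square integrable under $\nu$, because the $x_l$ are. Integrating, we get
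\[
\kappa_\nu\le(I+2\eta+C\tau)\big(I+\eta+C'\tau^{-3/2}/r\big)^{2/3}.
\]
Let $r\to\infty$, and then $\tau,\eta\to0$. Lemma~\ref{lem:kappa} gives the other assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
Write $\E_\theta$ for expectation given $\theta$. The allocation rule does not involve $\theta$, so the score for $\theta_k$ is $V_k^{-1}S_{k,n}$. The statistic $N_{j,n}$ is bounded, and differentiation under the integral gives
\[
\E_\theta[N_{j,n}S_{k,n}]=V_k\nabla_k\E_\theta N_{j,n}.
\]
Put $\Delta_j(\theta)=\E_\theta N_{j,n}-nf_j(\theta)$. Let $F_j$ be the $C^1$ vector field whose $k$-th block is $\rho_k^{-1}V_k\nabla_kf_j$. Then $\sum_jF_j\cdot\nabla f_j=\tr\Sigma$. Since $\E_\theta\Phi_n=0$,
\[
\E_\theta[\Phi_n\cdot(N_n-n\rho)]=n\tr\Sigma+\sum_jF_j\cdot\nabla\Delta_j .
\]
Let $p$ be the density of $\nu$. We integrate by parts and use the Cauchy--Schwarz inequality. The Fisher information of $p$ is finite and $\int\Delta_j^2\,d\nu\le\MSE_n$, so
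\[
\Big|\int F_j\cdot\nabla\Delta_j\,p\,d\theta\Big|=\Big|\int\Delta_j\operatorname{div}(pF_j)\,d\theta\Big|\le C\sqrt{\MSE_n}.
\]
Next,
\[
\E_\theta|\Phi_n|^2=\sum_k\frac{\E_\theta N_{k,n}}{\rho_k^2}\tr(\partial_kfV_k\partial_kf^\top)=n\tr\Sigma+O\Big(\sum_k|\Delta_k|\Big).
\]
Expanding $|R_n|^2=|N_n-n\rho-\Phi_n|^2$ now gives
\[
\E|R_n|^2=\MSE_n-n\sigma^2+O\big(\sqrt{\MSE_n}\big).
\]
Since $\sqrt{\MSE_n}\le\|R_n\|_2+C\sqrt n$, this is~\eqref{eq:identity}.

It follows that $\limsup_nn^{-2/3}(\MSE_n-n\sigma^2)=\Lambda$ for every design, whether or not $\Lambda$ is finite. Theorem~\ref{thm:exact} gives the infimum. The claim on the ARRU follows from Theorem~\ref{thm:eff}, whose bounds in case (A) are uniform over the support of $\nu$.
\end{proof}

\end{document}
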